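\documentclass[a4paper,11pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cof}{cof}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
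\newcommand{\sL}{\mathscr L}
\newcommand{\fL}{\mathfrak L}
\newcommand{\bI}{\mathbf I}
\newcommand{\one}{\mathbf 1}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[Fully nonlinear inverse source problems from one point]{Inverse source problems for Bellman--Isaacs and $k$-Hessian equations with measurements at one point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study inverse source problems for viscosity solutions of uniformly elliptic equations $F(x,u,Du,D^2u)=0$ in every dimension $n\ge2$. The operator is Lipschitz in $(u,Du,D^2u)$ and continuous in $x$, uniformly in the other variables. No differentiability, convexity or homogeneity is assumed. This covers the equations $F(u,Du,D^2u)=f(x)$, and Bellman and Isaacs equations with state-independent dynamics and control-dependent running costs. We prove that the normal derivative at one boundary point, as a function of the Dirichlet datum, determines the running costs exactly up to the natural gauge $u\mapsto u+w$, and we give a H\"older stability estimate. For equations $F(x,D^2u)=0$ the whole equation may be unknown, and the gauge disappears if the equation is isotropic and nonlinear. The proof rests on a flexibility theorem: every bounded measurable field of $2$-jets satisfying the equation is a limit in measure of jets of smooth approximate solutions. By a separate argument, we show that one boundary point also determines the source in the $k$-Hessian equation for $2\le k\le n-1$.
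\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Bellman and Isaacs equations are the fully nonlinear elliptic equations of stochastic control. When the dynamics do not depend on the state, they take the form
\begin{equation}\label{eq:isaacs}
\inf_\tau\sup_\sigma\{L_{\sigma\tau}u-f_{\sigma\tau}(x)\}=0\quad\text{in }\Omega,
\qquad L_{\sigma\tau}u=\tr(A_{\sigma\tau}D^2u)+b_{\sigma\tau}\cdot Du+c_{\sigma\tau}u.
\end{equation}
The solution is the value of a game in which two players steer a diffusion until it leaves $\Omega\subset\R^n$. The Dirichlet datum is the payoff at the exit point, and the source $f_{\sigma\tau}$ is the running cost. The form \eqref{eq:isaacs} is very general. It includes every uniformly elliptic equation
\begin{equation}\label{eq:source}
F(u,Du,D^2u)=f(x)
\end{equation}
in which $F$ is Lipschitz and nonincreasing in $u$.

We want to recover the source from the boundary behavior of solutions. There is one evident obstruction. If $w$ has zero Cauchy data and $f_{\sigma\tau}$ is replaced by $f_{\sigma\tau}+L_{\sigma\tau}w$, then every solution $u$ is replaced by $u+w$, and the Dirichlet-to-Neumann (DN) map does not change. For a linear equation this rules out uniqueness. For a nonlinear equation \eqref{eq:source}, the modified source usually depends on the controls, so it is no longer a competitor.

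\begin{question}[Inverse source problem]\label{Q}
Is the substitution $u\mapsto u+w$ the only obstruction to uniqueness for a general fully nonlinear equation? How much of the Neumann data is needed?
\end{question}

We show that it is the only obstruction, in every dimension, and that the Neumann data at a single point suffice.

\para{Earlier literature}
Most results on nonlinear inverse boundary problems are obtained by differentiating the DN map, either once \cite{Isa93} or several times \cite{KLU18,FO20,LLLS21}. For semilinear equations, the gauge $u\mapsto u+w$ and its breaking were studied in \cite{Sun10,LL24,JNS23,JNS25}. Salo and Tzou \cite{ST23} observed that one boundary point suffices to recover the coefficient of a power type nonlinearity.

For fully nonlinear equations, Liimatainen and Lin \cite{LL25} recovered the source in the planar Monge--Amp\`ere equation; see also \cite{UZ26a}. Lin, Lin and Wang \cite{LLW26} treated planar equations $F(D^2u)=f$ with $F$ smooth, concave, homogeneous and nondegenerate. In higher dimensions, C\^arstea and Ghosh \cite{CG26} used large boundary values to reduce the Monge--Amp\`ere problem to the X-ray transform, and Uhlmann and Zimmermann \cite{UZ26b} extended this to $L^1$ sources. Our starting point is the work of Lin \cite{Lin26}, who reduced the $k$-Hessian problem to the Radon transform on affine planes. These three papers depend on the algebra of the particular operator, and they use the Neumann data on the whole boundary.

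The smooth anisotropic Calder\'on problem has recently been solved \cite{Ope26,CFKU26}. This makes linearization available in all dimensions, for smooth equations near a smooth solution and with Neumann data on an open set. It does not reach Question \ref{Q}, for the reasons given next.

\para{Difficulties and ideas of the proof}
The operator in \eqref{eq:isaacs} is only Lipschitz, and solutions need not be $C^2$ \cite{NV07}. A linearization, when it exists, has only measurable coefficients, and for $n\ge3$ unique continuation fails for linear operators even with H\"older coefficients \cite{Pli63}. Moreover, the linearized data at one point consist of a single harmonic measure, which does not determine a linear operator (Remark \ref{rem:scope}).

We do not linearize the DN map. Instead, we show that large boundary values let us prescribe the $2$-jet of an approximate solution freely, outside a set of small measure. For functions of two variables this follows from a nonlinear Runge theorem, which we prove using the planar theory of equations with measurable coefficients. The step to $n$ variables is a superposition argument. Although the equation is nonlinear, the bounded jet fields that can be prescribed form a set which is closed under addition. Every Fourier mode is a sum of planar fields, so all fields can be prescribed.

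Now compare two equations. The difference of their solutions solves an equation in which the jet of the second solution appears as a parameter. Since this jet can be chosen freely, it acts as a control. Optimizing over the control gives the exact upper and lower envelopes $w^+$ and $w^-$ of all differences (Theorem \ref{thm:range}). The gap $w^+-w^-$ is a nonnegative supersolution of an extremal equation. If the measurements agree at one point, the Hopf lemma closes the gap, and the difference of the solutions does not depend on the boundary value.

\para{Mathematical formulations}
Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a bounded connected open set with smooth boundary and outward normal $\nu$. Let $\cJ=\R\times\R^n\times\Sym(n)$ be the space of jets $X=(r,\zeta,M)$, and write $Ju=(u,Du,D^2u)$. For $\kappa\ge1$, let $\sL_\kappa$ be the compact convex set of linear forms
\[
\ell(X)=\tr(AM)+b\cdot\zeta+cr,\qquad \kappa^{-1}I\le A\le\kappa I,\quad |b|\le\kappa,\quad -\kappa\le c\le0,
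\]
and set $\cP^+=\max_{\ell\in\sL_\kappa}\ell$ and $\cP^-=\min_{\ell\in\sL_\kappa}\ell$. We consider operators $F:\ol\Omega\times\cJ\to\R$ such that, for some $\kappa$ and some modulus of continuity $\omega$,
\begin{gather}
\cP^-(Y)\le F(x,X+Y)-F(x,X)\le\cP^+(Y),\tag{H1}\label{H1}\\
|F(x,X)-F(y,X)|\le\omega(|x-y|)\tag{H2}\label{H2}
\end{gather}
for all $x,y\in\ol\Omega$ and $X,Y\in\cJ$. Both conditions hold for \eqref{eq:isaacs} when the forms of the $L_{\sigma\tau}$ lie in $\sL_\kappa$ and the $f_{\sigma\tau}$ are bounded and equicontinuous. The equation $F(x,Ju)=0$ depends on $F$ only through the hypersurfaces
\[
\Sigma_F(x)=\{X\in\cJ:F(x,X)=0\},
\]
so these are the objects to be recovered.

For $g\in C^\infty(\p\Omega)$, let $u_g$ be the unique viscosity solution of
\begin{equation}\label{eq:forward}
\begin{cases}
F(x,Ju_g)=0&\text{in }\Omega,\\
u_g=g&\text{on }\p\Omega.
\end{cases}
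\end{equation}
It has a normal derivative at every boundary point (Section \ref{sec:forward}). Fix a point $x_0\in\ol\Omega$. The measurement is the scalar function
\[
\cM_F(g)=\mu(u_g),\qquad\text{where}\quad
\mu(v)=\begin{cases}-\p_\nu v(x_0)&\text{if }x_0\in\p\Omega,\\ v(x_0)&\text{if }x_0\in\Omega.\end{cases}
\]
Up to sign, the first case is the DN map evaluated at $x_0$. The second is the value of the game from one starting position. Given two operators $F_1,F_2$, we write $u_{j,g}$, $\Sigma_j$ and $\cM_j$ for the corresponding objects. We shall use the condition
\begin{equation}\tag{H3}\label{H3}
\sup_{\ol\Omega\times\cJ}|F_1-F_2|<\infty,
\end{equation}
which holds when the two equations differ only in their bounded running costs. The following theorem answers Question \ref{Q}.

\begin{theorem}\label{thm:main}
Let $F_1,F_2$ satisfy \eqref{H1}--\eqref{H3}, and let $x_0\in\ol\Omega$. The following are equivalent.
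\begin{enumerate}[\rm(i)]
\item $\cM_1(g)=\cM_2(g)$ for every $g\in C^\infty(\p\Omega)$.
\item There is $w\in\bigcap_{p<\infty}W^{2,p}(\Omega)$ with $w|_{\p\Omega}=0$ and $\mu(w)=0$ such that
\begin{equation}\label{eq:gauge}
\Sigma_1(x)=\Sigma_2(x)+Jw(x)\quad\text{for a.e. }x\in\Omega.
\end{equation}
\end{enumerate}
In this case $u_{1,g}=u_{2,g}+w$ for every $g$. If $F_1$ and $F_2$ depend only on $(x,M)$, then \eqref{H3} can be omitted.
\end{theorem}

In particular, the full DN maps agree if and only if \eqref{eq:gauge} holds for some $w$ with zero Cauchy data. The last sentence of the theorem means that, for equations $F(x,D^2u)=0$, the operator and the source are recovered together.

\begin{theorem}[Stability]\label{thm:stability}
Let $F_1,F_2$ satisfy \eqref{H1}, \eqref{H2} with $\omega(t)=C_0t^\alpha$ for some $0<\alpha<1$, and $|F_1-F_2|\le C_0$. Then $\delta=\sup_g|\cM_1(g)-\cM_2(g)|$ is finite, and there is $w\in C^{2,\alpha}(\ol\Omega)$ with $w|_{\p\Omega}=0$ and $|\mu(w)|\le\delta$ such that
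\[
\sup_{x\in\ol\Omega}d_H\big(\Sigma_1(x),\Sigma_2(x)+Jw(x)\big)+\sup_g\|u_{1,g}-u_{2,g}-w\|_{L^\infty(\Omega)}\le C\delta^\theta.
\]
Here $d_H$ is the Hausdorff distance, and $C,\theta>0$ depend only on $\Omega,x_0,\kappa,\alpha,C_0$.
\end{theorem}

The gauge is absent for isotropic equations, unless they reduce to the Poisson equation.

\begin{corollary}[Isotropic equations]\label{cor:isotropic}
Let $F_j=F_j(x,M)$, $j=1,2$, satisfy \eqref{H1} and \eqref{H2} and depend on $M$ only through its eigenvalues. Suppose that $\Sigma_2(x)$ is not a hyperplane for a.e.\ $x$. If $\cM_1=\cM_2$, then $\Sigma_1(x)=\Sigma_2(x)$ for all $x\in\ol\Omega$.
\end{corollary}

For example, one point determines an arbitrary continuous source in Pucci's extremal equations. For Bellman equations the gauge is the analogue of potential-based reward shaping \cite{NHR99}.

\begin{corollary}[Running costs]\label{cor:bellman}
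Let $\mathscr A\subset\sL_\kappa$ be a compact convex set of forms with $\tr A=1$. Let $f_j\in C(\ol\Omega\times\mathscr A)$ be convex in the second variable, and set $F_j(x,X)=\max_{\ell\in\mathscr A}\{\ell(X)-f_j(x,\ell)\}$. Then $\cM_1=\cM_2$ if and only if
\[
f_1(x,\ell)=f_2(x,\ell)+\ell(Jw(x))\quad\text{for a.e. $x\in\Omega$ and all }\ell\in\mathscr A,
\]
for some $w\in\bigcap_{p<\infty}W^{2,p}(\Omega)$ with $w|_{\p\Omega}=0$ and $\mu(w)=0$.
\end{corollary}

The main tool is the following statement about the forward equation. It is modeled on Alberti's Lusin type theorem for gradients \cite{Alb91}. The additional requirement here is that the equation remains under control on the exceptional set, where the jets are very large.

\begin{theorem}[Flexibility]\label{thm:flex}
Let $F$ satisfy \eqref{H1} and \eqref{H2}, and let $X:\Omega\to\cJ$ be bounded and measurable. Then there are $U_i\in C^\infty(\R^n)$ such that $JU_i\to X$ in measure on $\Omega$ and $F(x,JU_i)\to F(x,X)$ in $L^n(\Omega)$.
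\end{theorem}

The $k$-Hessian equation is not uniformly elliptic, so Theorem \ref{thm:main} does not apply to it. We treat it by carrying the large-data expansion of \cite{Lin26} to higher order. Here $\sigma_k(M)$ is the $k$-th elementary symmetric function of the eigenvalues of $M$, and $u$ is called admissible if $\sigma_j(D^2u)>0$ for $1\le j\le k$.

\begin{theorem}\label{thm:hessian}
Let $\Omega$ be uniformly convex, $2\le k\le n-1$ and $x_0\in\p\Omega$. Let $f_1,f_2\in C^\infty(\ol\Omega)$ be positive, and let $u_{j,g}$ be the admissible solution of $\sigma_k(D^2u)=f_j$ with boundary value $g$. If $\p_\nu u_{1,g}(x_0)=\p_\nu u_{2,g}(x_0)$ for every polynomial $g$, then $f_1=f_2$.
\end{theorem}

Compared with \cite{Lin26}, this uses a larger family of Dirichlet data and one point in place of the whole boundary.

\begin{remark}[Scope]\label{rem:scope}
All of these results use unbounded families of Dirichlet data, prescribed on the whole boundary. The quantity $\delta$ is an absolute error over all such data.

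Some restriction on the $x$-dependence is necessary in Theorem \ref{thm:main}. Let $P>0$ be the Poisson kernel or Green function of $\Delta$ with pole $x_0$. Let $S\in C_c^\infty(\Omega\setminus\{x_0\};\Sym(n))$ be small and nonzero, with $\p_{ij}S^{ij}=0$. If $\tr((I+S/P)D^2u)=0$, then $\int P\Delta u=-\int\tr(SD^2u)=0$. So this equation and the Laplace equation give the same measurements at $x_0$, although their hyperplanes are not parallel wherever $S$ is not scalar. We do not know whether Theorem \ref{thm:main} holds for two equations \eqref{eq:isaacs} with the same $x$-dependent operators $L_{\sigma\tau}$.
\end{remark}

\para{Organization of the paper}
Section \ref{sec:forward} collects the viscosity theory that we need. Section \ref{sec:plane} proves the planar Runge theorem, and Section \ref{sec:flex} deduces Theorem \ref{thm:flex}. Section \ref{sec:recovery} proves Theorems \ref{thm:main} and \ref{thm:stability} and the corollaries. Section \ref{sec:hessian}, which can be read independently, proves Theorem \ref{thm:hessian}.

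\section{The forward problem and normalization}\label{sec:forward}

Differential inequalities for continuous functions are meant in the viscosity sense \cite{CIL92}, and subsolutions satisfy $F(x,Ju)\ge0$. Note that $\cP^-(X)=-\cP^+(-X)$, and that a linear form $\ell$ lies in $\sL_\kappa$ if and only if $\ell\le\cP^+$.

\begin{lemma}\label{lem:difference}
Let $F,G$ satisfy \eqref{H1} and \eqref{H2}. Let $H$ be continuous on $\ol\Omega\times\cJ$, with
\[
F(x,X+Y)-G(x,X)\le H(x,Y)\quad\text{for all }x,X,Y.
\]
If $u,v\in C(\Omega)$ satisfy $F(x,Ju)\ge0\ge G(x,Jv)$, then $H(x,J(u-v))\ge0$.
\end{lemma}

\begin{proof}
Let $\varphi\in C^2$ touch $u-v$ strictly from above at $\bar x$. Maximize $(u-\varphi)(x)-v(y)-|x-y|^2/(2\eps)$ near $(\bar x,\bar x)$. The theorem on sums \cite[Theorem 3.2]{CIL92} gives points $x_\eps,y_\eps\to\bar x$, a vector $\zeta$ and matrices $M\le N$ such that
\[
F\big(x_\eps,u(x_\eps),\zeta+D\varphi(x_\eps),M+D^2\varphi(x_\eps)\big)\ge0\ge G\big(y_\eps,v(y_\eps),\zeta,N\big).
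\]
By \eqref{H1} we may replace $M$ by $N$. By \eqref{H2} we may move the first argument of $G$ to $x_\eps$, with an error $\omega(|x_\eps-y_\eps|)$. Subtracting gives
\[
H\big(x_\eps,u(x_\eps)-v(y_\eps),D\varphi(x_\eps),D^2\varphi(x_\eps)\big)\ge-\omega(|x_\eps-y_\eps|).
\]
Now let $\eps\to0$.
\end{proof}

We use two standard estimates. The first is the Aleksandrov--Bakelman--Pucci (ABP) estimate \cite{CCKS96}. If $O\subset\Omega$ is open, $v,e\in C(\ol O)$ and $\cP^+(Jv)\ge e$ in $O$, then
\begin{equation}\label{eq:ABP}
\sup_Ov\le\sup_{\p O}v^++C\|e^-\|_{L^n(O)},\qquad C=C(n,\kappa,\diam\Omega).
\end{equation}
Together with Lemma \ref{lem:difference} for $H=\cP^+$, it gives the comparison principle. Perron's method \cite{CIL92} then gives the unique solution of \eqref{eq:forward}.

For the second, let $\mathcal W(C_0)$ be the set of $v\in C(\ol\Omega)$ with
\[
\cP^+(Jv)\ge-C_0,\qquad \cP^-(Jv)\le C_0,\qquad v|_{\p\Omega}=0.
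\]
The Krylov--Safonov estimate and Krylov's boundary estimate (see \cite{CC95} and \cite[Theorem 1.1]{SS14}) state that such a function has a normal derivative at every $x\in\p\Omega$, and that
\begin{equation}\label{eq:Krylov}
\|v\|_{C^\beta(\ol\Omega)}\le CC_0,\qquad |v(x-t\nu(x))+t\p_\nu v(x)|\le CC_0t^{1+\beta}
\end{equation}
for small $t>0$, with $C,\beta>0$ depending only on $\kappa$ and $\Omega$. Hence \emph{$\mu$ is continuous on $\mathcal W(C_0)$ under uniform convergence}. Subtracting a smooth extension of $g$ from $u_g$ shows that $\cM_F(g)$ is well defined.

We also need a quantitative Hopf lemma.

\begin{lemma}\label{lem:Hopf}
Let $v,a\in C(\ol\Omega)$ be nonnegative, with $\cP^-(Jv)\le-a$ and $v|_{\p\Omega}=0$, and suppose that $\mu(v)$ exists. If $\mu(v)=0$, then $v=0$. If $v$ and $a$ have norm at most $C_1$ in $C^\beta(\ol\Omega)$, then
\[
\|v\|_{L^\infty}+\|a\|_{L^\infty}\le C\mu(v)^\theta,
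\]
where $C,\theta>0$ depend only on $\Omega,x_0,\kappa,\beta,C_1$.
\end{lemma}

\begin{proof}
For $m=m(n,\kappa)$ large and $R\le1$, the function $|x-y|^{-m}-R^{-m}$ is a subsolution of $\cP^-=0$ in $B_R(y)\setminus\{y\}$. By comparison, if $B_R(y)\subset\Omega$ and $v\ge t$ on $B_{R/4}(y)$, then $v(x)\ge ct(1-|x-y|/R)$ in $B_R(y)$. Fix a ball in $\Omega$ which is centered at $x_0$, or tangent to $\p\Omega$ at $x_0$. Any ball of radius $r$ in $\Omega$ is joined to it by a Harnack chain of at most $C(1+|\log r|)$ balls. Therefore, for some $c,N>0$,
\begin{equation}\label{eq:growth}
v\ge t\text{ on a ball of radius $r$ in }\Omega\quad\Longrightarrow\quad\mu(v)\ge ctr^N.
\end{equation}
This proves the first claim.

For the second, let $t=\|v\|_{L^\infty}$. Then $v\ge t/2$ on a ball in $\Omega$ of radius $ct^{1/\beta}$, so \eqref{eq:growth} gives $t^{1+N/\beta}\le C\mu(v)$. Likewise, with $s=\|a\|_{L^\infty}$, we have $a\ge s/2$ on a ball $B_r(y)\subset\Omega$ with $r=cs^{1/\beta}$. Comparing $v$ with $c's(r^2-|x-y|^2)$ in this ball gives $s^{1+2/\beta}\le Ct$.
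\end{proof}

Let $\bI=(0,0,I)\in\cJ$. We call $F$ \emph{normalized} if $F(x,X+t\bI)=F(x,X)+t$ for all $t\in\R$. A normalized operator is determined by its sets $\Sigma_F(x)$.

\begin{lemma}\label{lem:normal}
Every $F$ satisfying \eqref{H1} and \eqref{H2} has the same sign as a normalized operator $K$ which satisfies these conditions with $n\kappa^2$ and $\kappa\omega$ in place of $\kappa$ and $\omega$. For two operators, $\sup|K_1-K_2|\le\kappa\sup|F_1-F_2|$.
\end{lemma}

\begin{proof}
The function $t\mapsto F(x,X-t\bI)$ has slope between $-n\kappa$ and $-n/\kappa$. Let $K(x,X)$ be its unique zero. All the claims except \eqref{H1} follow from the slope bound. If $K(x,X+Y)-K(x,X)=t$, then $\cP^-(Y-t\bI)\le0\le\cP^+(Y-t\bI)$. So $t=\ell(Y)/\ell(\bI)$ for some $\ell\in\sL_\kappa$, and $\ell/\ell(\bI)\in\sL_{n\kappa^2}$.
\end{proof}

\section{Nonlinear Runge approximation in the plane}\label{sec:plane}

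In this section the dimension is two and $D\subset\R^2$ is an open disc. Let $\fL$ be the set of operators $Lv(z)=\ell_z(Jv(z))$, where $z\mapsto\ell_z\in\sL_\kappa$ is measurable. Set $\mathcal H=W^{2,2}(D)\cap W_0^{1,2}(D)$.

We recall the classical estimates
\begin{align}
\|v\|_{W^{2,2}(D)}&\le C\|Lv\|_{L^2(D)}&&(v\in\mathcal H),\label{eq:global}\\
\|v\|_{W^{2,2}(O')}&\le C\big(\|Lv\|_{L^2(O)}+\|v\|_{L^2(O)}\big)&&(v\in W^{2,2}(O),\ O'\Subset O),\label{eq:interior}
\end{align}
which hold uniformly for $L\in\fL$; see \cite{Tal66}. Indeed, $\kappa^{-2}|M|^2\le\kappa^2|\tr(AM)|^2-2\det M$ for $2\times2$ matrices, and $\int_D\det D^2v\ge0$ for $v\in\mathcal H$. The lower order terms are absorbed by interpolation and the ABP estimate \cite[Theorem 9.1]{GT01}. This gives \eqref{eq:global}, and \eqref{eq:interior} follows by localization.

\begin{lemma}\label{lem:solve}
Let $G(z,X)$ be measurable in $z$ and $C^1$ in $X$, and suppose that it satisfies \eqref{H1} and $G(z,0)=0$. Then $\Phi:v\mapsto G(z,Jv)$ is a bi-Lipschitz bijection from $\mathcal H$ onto $L^2(D)$. In particular, every $L\in\fL$ is invertible.
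\end{lemma}

\begin{proof}
Set $\Phi_t=(1-t)\Delta+t\Phi$ for $0\le t\le1$. Since $D_XG\in\sL_\kappa$, we have $\Phi_t(v)-\Phi_t(v')=L(v-v')$ for some $L\in\fL$. By \eqref{eq:global}, the maps $\Phi_t$ are uniformly bi-Lipschitz onto their images. If $\Phi_t$ is onto and $|t'-t|$ is less than a fixed constant, then $v\mapsto\Phi_t^{-1}(f+\Phi_t(v)-\Phi_{t'}(v))$ is a contraction for every $f\in L^2(D)$. So $\Phi_{t'}$ is onto. Since $\Phi_0$ is onto, so is $\Phi_1$.
\end{proof}

The next lemma is a uniform version of unique continuation for the adjoint equation. Its proof uses the known link between adjoint solutions and quasiregular maps (see \cite{AJ09}), and the removal of lower order terms by local solutions (compare \cite{Ale12}).

\begin{lemma}\label{lem:adjoint}
Let $O\subset D$ be open and connected, let $L_i\in\fL$, and let $m_i$ be bounded in $L^2(O)$. Suppose that $\int m_iL_i\varphi=0$ for all $\varphi\in W^{2,2}$ with compact support in $O$. If $m_i\to0$ in $L^2(B')$ for some disc $B'\Subset O$, then $m_i\to0$ in $L^2_{\rm loc}(O)$.
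\end{lemma}

\begin{proof}
Suppose first that $O$ is a disc and $L_i=\tr(A_iD^2)$. The adjoint equation is the Saint-Venant compatibility condition for the symmetric matrix field $m_i\cof A_i$. Hence there is $Z_i\in W^{1,2}(O;\R^2)$ whose symmetrized gradient is $m_i\cof A_i$. By Korn's inequality, after subtracting infinitesimal rigid motions, $Z_i$ tends to zero in $W^{1,2}(B')$ and is bounded in $W^{1,2}(O)$. If $s_i$ is the off-diagonal entry of the skew part of $DZ_i$, then
\[
|DZ_i|^2=m_i^2|A_i|^2+2s_i^2\le2\kappa^2(m_i^2\det A_i+s_i^2)=2\kappa^2\det DZ_i.
\]
So the maps $Z_i$ are uniformly quasiregular. They form a normal family, and every limit is quasiregular or constant \cite{AIM09}. A limit vanishes on $B'$, and hence vanishes identically by the Stoilow factorization. The Caccioppoli inequality gives $DZ_i\to0$ in $L^2_{\rm loc}(O)$, and thus $m_i\to0$ in $L^2_{\rm loc}(O)$.

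In general, take a disc $B_\rho(z_0)\subset O$ and rescale it to $B_1$. The lower order coefficients of $L=L_i$ become $O(\rho)$. Let $\psi_0,\psi_1,\psi_2$ solve $L\psi=0$ in $B_1$ with boundary values $1,z_1,z_2$. By \eqref{eq:global} and the planar interior $C^{1,\alpha}$ estimate \cite[Chapter 12]{GT01}, they differ from $1,z_1,z_2$ by $O(\rho)$ in $C^1(\ol{B_{3/4}})$. For $\rho\le\rho_0(\kappa)$, the map $\Psi=(\psi_1/\psi_0,\psi_2/\psi_0)$ is therefore a $C^1\cap W^{2,2}$ diffeomorphism of $B_{3/4}$ onto its image, within $1/100$ of the identity in $C^1$. For $\varphi\in C_c^\infty(B_{2/3})$,
\[
L(\psi_0\,\varphi\circ\Psi)=\psi_0\tr\big(D\Psi\,A\,D\Psi^T\,(D^2\varphi)\circ\Psi\big).
\]
Thus $(m\psi_0/\det D\Psi)\circ\Psi^{-1}$ is an adjoint solution in $B_{2/3}$ for a uniformly elliptic operator with no lower order terms. By the first case, $L^2$ convergence of $m_i$ to zero spreads from $B_{\rho/4}(z_0)$ to $B_{\rho/2}(z_0)$. A chain of discs completes the proof.
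\end{proof}

For the next two statements, fix a compact set $Q\subset D$ such that $D\setminus Q$ is connected, a disc $B_0\Subset D\setminus Q$, and a function $e\in L^2(D)$ with compact support in $D\setminus Q$. Functions on $B_0$ are extended by zero. We first run the duality argument of Lax and Malgrange \cite{Lax56,Mal56} uniformly in the operator; compare \cite{RS19}.

\begin{lemma}\label{lem:linear}
For every $\eps>0$ there is $C_\eps>0$ with the following property. For each $L\in\fL$ there is $\phi\in L^2(B_0)$ with $\|\phi\|_{L^2}\le C_\eps$ and $\|L^{-1}(e+\phi)\|_{L^2(Q)}\le\eps$.
\end{lemma}

\begin{proof}
For $\tau>0$, let $\phi$ minimize $\|v\|_{L^2(Q)}^2+\tau\|\phi\|_{L^2}^2$, where $v=L^{-1}(e+\phi)$. Testing with $\phi=0$ and using \eqref{eq:global} shows that the minimum is at most a constant $C$ independent of $L$ and $\tau$. Define $m\in L^2(D)$ by
\[
\int_DmL\varphi=\int_Qv\varphi\quad\text{for all }\varphi\in\mathcal H.
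\]
By \eqref{eq:global}, $m$ is uniformly bounded in $L^2(D)$. The Euler--Lagrange equation is $m|_{B_0}=-\tau\phi$. Hence $\|m\|_{L^2(B_0)}^2\le C\tau$ and
\[
\|v\|_{L^2(Q)}^2=\int_Dm(e+\phi)\le\int_Dme.
\]
Apply Lemma \ref{lem:adjoint} in $O=D\setminus Q$ to arbitrary sequences $L_i\in\fL$ and $\tau_i\to0$. It shows that $\int me\to0$ as $\tau\to0$, uniformly in $L$. Fix $\tau$ so that $\int me\le\eps^2$ for all $L$, and take $C_\eps=(C/\tau)^{1/2}$.
\end{proof}

This uniformity allows us to pass to nonlinear equations by continuation.

\begin{proposition}\label{prop:Runge}
Let $G$ be as in Lemma \ref{lem:solve}. For every $\eps>0$ there are $\phi\in L^2(B_0)$ and $v\in\mathcal H$ with $G(z,Jv)=e+\phi$ and $\|v\|_{L^2(Q)}\le2\eps$.
\end{proposition}

\begin{proof}
For $(t,\phi)\in[0,1]\times L^2(B_0)$, let $v(t,\phi)\in\mathcal H$ solve $G(z,Jv)=te+\phi$. Following the ordering argument of Bishop and Phelps, write $(t,\phi)\preceq(t',\phi')$ if
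\[
\|\phi'-\phi\|_{L^2}\le C_\eps(t'-t)\quad\text{and}\quad\|v(t',\phi')-v(t,\phi)\|_{L^2(Q)}\le2\eps(t'-t).
\]
This is a partial order. Along a chain, $\phi$ is a Lipschitz function of $t$, so it converges as $t$ tends to its supremum. The limit is an upper bound for the chain, because $v$ is continuous. By Zorn's lemma there is a maximal element $(t,\phi)\succeq(0,0)$. Since $v(0,0)=0$, it suffices to show that $t=1$.

Suppose that $t<1$, and put $v=v(t,\phi)$. The forms $D_XG(z,Jv(z))$ define an operator $L\in\fL$. Let $\dot\phi$ be given by Lemma \ref{lem:linear} for this operator, and set $\dot v=L^{-1}(e+\dot\phi)$. By dominated convergence,
\[
G(z,Jv+sJ\dot v)=(t+s)e+\phi+s\dot\phi+o(s)\quad\text{in }L^2(D)\text{ as }s\downarrow0.
\]
Lemma \ref{lem:solve} gives $v(t+s,\phi+s\dot\phi)=v+s\dot v+o(s)$ in $\mathcal H$. Therefore $(t,\phi)\preceq(t+s,\phi+s\dot\phi)$ for small $s>0$, which contradicts maximality.
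\end{proof}

We use this result to cut off a jet field along a line while keeping the operator bounded.

\begin{proposition}\label{prop:jump}
Let $F_0=F_0(X)$ be smooth and satisfy \eqref{H1} in dimension two. Let $B$ be a disc, $\Pi$ a half-plane, $\varphi\in C^\infty(\R^2)$ and $2\le p<\infty$. Then there are $h_i\in C^\infty(\R^2)$ such that $Jh_i\to\one_\Pi J\varphi$ in measure on $B$ and $F_0(Jh_i)$ is bounded in $L^p(B)$.
\end{proposition}

\begin{proof}
Choose discs $B\Subset B'\Subset D$ and $B_0\Subset D\setminus\ol{B'}$. Let $d$ be the signed distance to $\p\Pi$, positive in $\Pi$. For $\eta>0$, set $Q=\ol{B'}\cap\{|d|\ge\eta\}$. Then $D\setminus Q$ is connected. Choose $h_0\in C^\infty(\R^2)$ equal to $\varphi$ on $\{d\ge\eta/2\}$ and to $0$ on $\{d\le-\eta/2\}$. Choose $\chi\in C_c^\infty(D\setminus Q)$ with $0\le\chi\le1$ and $\chi=1$ on $\ol{B'}\cap\{|d|\le\eta/2\}$. Apply Proposition \ref{prop:Runge} with
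\[
G(z,X)=F_0(Jh_0(z)+X)-F_0(Jh_0(z)),\qquad e=-\chi F_0(Jh_0),
\]
and set $h=h_0+v$. In $B'$ we have
\begin{equation}\label{eq:h}
F_0(Jh)=(1-\chi)F_0(Jh_0).
\end{equation}
The right-hand side is smooth. It is bounded by $|F_0(0)|+\sup_{B'}|F_0(J\varphi)|$, independently of $\eta$ and $\eps$.

In the interior of $Q$ we have $G(z,Jv)=0$, so $Lv=0$ for some $L\in\fL$. By \eqref{eq:interior}, if $\eps$ is small enough in terms of $\eta$, then
\[
\|Jh-\one_\Pi J\varphi\|_{L^2(B\cap\{|d|>2\eta\})}\le\eta.
\]
Finally, by \eqref{eq:h}, the difference quotients of $h$ solve equations $Lu=f$ with $L\in\fL$ and $f$ uniformly bounded. Hence \eqref{eq:interior} gives $h\in W^{3,2}(B)\subset W^{2,p}(B)$. Take $\eta=1/i$, and let $h_i$ be a smooth function within $1/i$ of $h$ in $W^{2,p}(B)$.
\end{proof}

\section{Prescribing the jets of approximate solutions}\label{sec:flex}

We return to dimension $n\ge2$.

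\begin{proof}[Proof of Theorem \ref{thm:flex}]
Fix $\bar x\in\Omega$, and let $F_0$ be a mollification of $F(\bar x,\cdot)$. Then $F_0$ is smooth and satisfies \eqref{H1}, and $F-F_0$ is bounded. Let $\mathcal Y$ be the set of measurable fields $X:\Omega\to\cJ$ with $F_0(X)\in L^n(\Omega)$, with the metric
\[
\varrho(X,X')=\int_\Omega\min\{1,|X-X'|\}\,dx+\|F_0(X)-F_0(X')\|_{L^n(\Omega)}.
\]
By Vitali's theorem, $X_i\to X$ in $\mathcal Y$ if and only if $X_i\to X$ in measure and $|F_0(X_i)|^n$ is uniformly integrable. In particular, uniformly bounded a.e.\ convergence implies convergence in $\mathcal Y$. For a bounded field $Y$ and a measurable set $S$, each of the functions
\[
|F_0(X+Y)|,\qquad|F_0(\one_SX)|,\qquad|F(x,X)|
\]
is at most $|F_0(X)|$ plus a constant. So the maps $X\mapsto X+Y$ and $X\mapsto\one_SX$ are continuous on $\mathcal Y$, and $X\mapsto F(x,X)$ is continuous from $\mathcal Y$ to $L^n(\Omega)$.

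Let $\cC$ be the closure of $\{JU:U\in C^\infty(\R^n)\}$ in $\mathcal Y$. We must show that $\cC$ contains every bounded field. For a two-dimensional subspace $V\subset\R^n$ with orthogonal projection $P_V$, let $\cC_V\subset\cC$ be the closure of the jets of smooth functions of $P_Vx$. These jets take values in
\[
\cJ_V=\{(r,\zeta,M):\zeta\in V,\ M=P_VMP_V\}.
\]

\emph{Step 1: the sum of two bounded elements of $\cC$ lies in $\cC$.}
Let $X,X'\in\cC$ be bounded, and let $U$ be smooth. Translation by $JU$ is continuous and preserves the set of jets of smooth functions. Hence $X+JU\in\cC$. This says that translation by $X$ maps all jets of smooth functions into $\cC$. Since this translation is also continuous, it maps $\cC$ into $\cC$. Thus $X+X'\in\cC$. The same argument applies to $\cC_V$.

\emph{Step 2: $a(P_Vx)Y\in\cC_V$ for all $Y\in\cJ_V$ and $a\in C(V)$.}
The restriction of $F_0$ to $\cJ_V$ satisfies \eqref{H1} in dimension two. Apply Proposition \ref{prop:jump} with $p=2n$ and a disc $B\supset P_V\Omega$. The $L^{2n}$ bound gives uniform integrability. Hence $\one_\Pi(P_Vx)JU\in\cC_V$ for each half-plane $\Pi\subset V$ and each smooth function $U$ of $P_Vx$. By continuity, multiplication by $\one_\Pi(P_Vx)$ maps $\cC_V$ into itself. Using four half-planes, we get $\one_S(P_Vx)JU\in\cC_V$ for every square $S\subset V$.

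Cover $P_V\Omega$ by a grid of squares $S$ with centers $z_S$. Let $U_S$ be the quadratic polynomial in $P_Vx$ whose jet at $z_S$ is $a(z_S)Y$. By Step 1, $\sum_S\one_S(P_Vx)JU_S\in\cC_V$. As the mesh tends to zero, these fields converge boundedly and a.e.\ to $a(P_Vx)Y$.

\emph{Step 3: conclusion.}
Fix $\xi\in\R^n$. Every $v\in\R^n$ lies in a plane $V$ containing $\xi$, and then $\cJ_V$ contains $(1,0,0)$, $(0,v,0)$ and $(0,0,v\otimes v)$. So the spaces $\cJ_V$ with $\xi\in V$ span $\cJ$. For such $V$ we have $\xi\cdot x=\xi\cdot P_Vx$. By Steps 1 and 2, the fields $\cos(\xi\cdot x)Y$ and $\sin(\xi\cdot x)Y$ lie in $\cC$ for every $Y\in\cJ$. By Step 1 again, $\cC$ contains all $\cJ$-valued trigonometric polynomials. Every bounded measurable field on $\Omega$ is a bounded a.e.\ limit of such polynomials, and the proof is complete.
\end{proof}

\section{Recovery of the equation}\label{sec:recovery}

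By Lemma \ref{lem:normal}, we may assume throughout this section that $F_1$ and $F_2$ are normalized. Suppose for now that $|F_1-F_2|\le C_0$, and define
\begin{equation}\label{eq:Gpm}
\begin{aligned}
G^+(x,Y)&=\sup_{X\in\cJ}\{F_1(x,X+Y)-F_2(x,X)\},\\
G^-(x,Y)&=\inf_{X\in\cJ}\{F_1(x,X+Y)-F_2(x,X)\}.
\end{aligned}
\end{equation}
These operators satisfy \eqref{H1} and \eqref{H2}, with modulus $2\omega$, and $|G^\pm(x,0)|\le C_0$. Let $w^\pm\in\mathcal W(C_0)$ be the solutions of
\[
G^\pm(x,Jw^\pm)=0\quad\text{in }\Omega,\qquad w^\pm|_{\p\Omega}=0.
\]
The next theorem shows that the bounds given by the comparison principle are attained.

\begin{theorem}\label{thm:range}
For every $g\in C^\infty(\p\Omega)$,
\begin{equation}\label{eq:between}
w^-\le u_{1,g}-u_{2,g}\le w^+.
\end{equation}
Each of $w^+$ and $w^-$ is a uniform limit of such differences. Moreover,
\begin{equation}\label{eq:range}
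\sup_g\{\cM_1(g)-\cM_2(g)\}=\mu(w^+),\qquad\inf_g\{\cM_1(g)-\cM_2(g)\}=\mu(w^-).
\end{equation}
\end{theorem}

Since $w^\pm$ need not be twice differentiable, we need a standard approximation.

\begin{lemma}\label{lem:smooth}
Let $G$ satisfy \eqref{H1} and \eqref{H2}, and let $w\in C(\ol\Omega)$ satisfy $G(x,Jw)\ge0$. For every open $O\Subset\Omega$ and every $\eps>0$, there is $\varphi\in C^\infty(\R^n)$ with $|\varphi-w|\le\eps$ on $\ol\Omega$ and $\|G(x,J\varphi)^-\|_{L^n(O)}\le\eps$.
\end{lemma}

\begin{proof}
The sup-convolutions $w^s(x)=\max_{y\in\ol\Omega}\{w(y)-|x-y|^2/(2s)\}$ are semiconvex and converge uniformly to $w$ on $\ol\Omega$ as $s\downarrow0$. Let $x\in O$ be a point where $w^s$ is twice differentiable, and let $y$ be a maximizer. Then $|x-y|\le C\sqrt s$, and $(Dw^s(x),D^2w^s(x))$ is a superjet of $w$ at $y$. By \eqref{H1} and \eqref{H2}, $G(x,Jw^s)\ge-o(1)$ a.e.\ in $O$, uniformly as $s\downarrow0$.

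Fix $s$ small and mollify $w^s$. The jets of the mollifications $\varphi$ converge a.e.\ to $Jw^s$. Their values and gradients are uniformly bounded on $O$, and $D^2\varphi\ge-I/s$. So $G(x,J\varphi)^-$ is uniformly bounded, and the claim follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
The substitution $F_j(x,X)\mapsto-F_j(x,-X)$, $u\mapsto-u$ preserves the hypotheses and interchanges the statements for $w^+$ and $w^-$. By Lemma \ref{lem:difference} and this symmetry, $u_{1,g}-u_{2,g}$ is a subsolution for $G^+$ and a supersolution for $G^-$. It therefore lies in $\mathcal W(C_0)$, and comparison gives \eqref{eq:between}. Since $\mu$ is continuous on $\mathcal W(C_0)$, it only remains to approximate $w^+$ uniformly by differences.

Let $\eps>0$. Choose an open set $O\Subset\Omega$ with $w^+-w^-\le\eps$ on $\ol\Omega\setminus O$. Let $\varphi$ be given by Lemma \ref{lem:smooth} for $G^+$ and $w^+$. There is a bounded measurable field $X$ with
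\begin{equation}\label{eq:selection}
F_2(x,X(x))=0,\qquad F_1(x,X(x)+J\varphi(x))\ge G^+(x,J\varphi(x))-\eps.
\end{equation}
Indeed, given $\bar x\in\ol\Omega$, choose $\bar X$ which attains the supremum defining $G^+(\bar x,J\varphi(\bar x))$ up to $\eps/2$. By normalization and continuity, $X(x)=\bar X-F_2(x,\bar X)\bI$ satisfies \eqref{eq:selection} near $\bar x$. Finitely many such neighborhoods cover $\ol\Omega$.

Theorem \ref{thm:flex} gives smooth functions $U_i$ with $JU_i\to X$ in measure and $F_2(x,JU_i)\to0$ in $L^n(\Omega)$. Put $g_i=U_i|_{\p\Omega}$. Applying \eqref{eq:ABP} to $\pm(u_{2,g_i}-U_i)$, we get
\begin{equation}\label{eq:u2}
\|u_{2,g_i}-U_i\|_{L^\infty(\Omega)}\to0.
\end{equation}
Next set $e_i=F_1(x,JU_i+J\varphi)$. We have $|e_i|\le|F_2(x,JU_i)|+C_0+C|J\varphi|$. By Vitali's theorem, $e_i\to F_1(x,X+J\varphi)$ in $L^n(\Omega)$. Hence \eqref{eq:selection} and the choice of $\varphi$ give $\|e_i^-\|_{L^n(O)}\le C\eps$ for large $i$, with $C$ depending only on $\Omega$.

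The function $v_i=U_i+\varphi-u_{1,g_i}$ satisfies $\cP^+(Jv_i)\ge e_i$. By \eqref{eq:u2}, for large $i$,
\[
\big|v_i-\big(w^+-(u_{1,g_i}-u_{2,g_i})\big)\big|\le2\eps\quad\text{on }\ol\Omega.
\]
Together with \eqref{eq:between}, this gives $v_i\le3\eps$ on $\ol\Omega\setminus O$. By \eqref{eq:ABP}, $v_i\le C\eps$ in $O$ as well. Therefore $0\le w^+-(u_{1,g_i}-u_{2,g_i})\le C\eps$ on $\ol\Omega$, with $C$ independent of $\eps$ and $O$.
\end{proof}

The regularity of the gauge function will come from a linear operator lying between $G^-$ and $G^+$.

\begin{lemma}\label{lem:average}
There are $\ell\in\sL_\kappa$ and a function $\phi$ on $\ol\Omega$, with $|\phi|\le C_0$ and modulus of continuity $2\omega$, such that $G^-(x,Y)\le\ell(Y)+\phi(x)\le G^+(x,Y)$.
\end{lemma}

\begin{proof}
Let $L_R(x,Y)$ be the mean of $F_1(x,X+Y)-F_2(x,X)$ over the ball $|X|<R$. These operators lie between $G^-$ and $G^+$ and satisfy \eqref{H1} and \eqref{H2} with modulus $2\omega$. Along a sequence $R\to\infty$ they converge locally uniformly to an operator $L$ with the same properties.

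If $b$ is a bounded function on $\cJ$, the mean of $b(X+Y)-b(X)$ over $|X|<R$ tends to zero. Taking $b(X)=F_1(x,X+Y')-F_1(y,X)$, we obtain
\[
L(x,Y+Y')-L(x,Y')=L(y,Y)-L(y,0).
\]
So $\ell(Y)=L(y,Y)-L(y,0)$ is independent of $y$ and additive. By \eqref{H1} it is continuous, hence linear, and it lies in $\sL_\kappa$. Take $\phi=L(\cdot,0)$.
\end{proof}

Let $w$ solve the constant coefficient problem
\begin{equation}\label{eq:w}
\ell(Jw)+\phi=0\quad\text{in }\Omega,\qquad w|_{\p\Omega}=0.
\end{equation}
Then $w\in W^{2,p}(\Omega)$ for all $p<\infty$ \cite[Theorem 9.15]{GT01}. For $p>n$, a function in $W^{2,p}$ is twice differentiable a.e., and it satisfies one of our equations a.e.\ if and only if it does so in the viscosity sense \cite{Lio83,CCKS96}. Thus Lemma \ref{lem:average} and comparison give
\begin{equation}\label{eq:w-between}
w^-\le w\le w^+.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
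Assume (i). By \eqref{eq:range}, $\mu(w^+)=\mu(w^-)=0$. Since $G^-(x,X+Y)-G^+(x,X)\le\cP^+(Y)$, Lemma \ref{lem:difference} gives $\cP^-(J(w^+-w^-))\le0$. By Lemma \ref{lem:Hopf}, $w^+=w^-$. By \eqref{eq:w-between}, both functions equal $w$, so $G^+(x,Jw)=G^-(x,Jw)=0$ a.e. In view of \eqref{eq:Gpm}, this says that for a.e.\ $x$,
\begin{equation}\label{eq:identity}
F_1(x,X+Jw(x))=F_2(x,X)\quad\text{for all }X\in\cJ.
\end{equation}
This proves (ii).

Conversely, let $w$ be any function as in (ii). For normalized operators, \eqref{eq:gauge} is equivalent to \eqref{eq:identity}. Hence $G^\pm(x,Jw)=0$ a.e., and $w=w^+=w^-$ by uniqueness. Now \eqref{eq:between} gives $u_{1,g}=u_{2,g}+w$, and (i) follows.

Finally, suppose that $F_1,F_2$ depend only on $(x,M)$. We show that each of (i) and (ii) implies \eqref{H3} for the normalized operators. For (ii), this follows from \eqref{eq:identity} at one point, together with \eqref{H1} and \eqref{H2}. Assume (i), fix $\bar x\in\Omega$, and let $M$ satisfy $F_2(\bar x,M)=0$. Put
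\[
t=F_1(\bar x,M),\qquad g(x)=\tfrac12Mx\cdot x,\qquad v_j=u_{j,g}-g,\qquad C_1=\omega(\diam\Omega).
\]
Then $v_j$ vanishes on $\p\Omega$ and solves $F_j(x,M+D^2v_j)=0$. Since $|F_2(x,M)|\le C_1$, we have $v_2\in\mathcal W(C_1)$. So $|\mu(v_1)|=|\mu(v_2)|\le C$, with $C$ independent of $M$. On the other hand, $\cP^-(Jv_1)\le C_1-t$. If $t>C_1$, comparison gives $v_1\ge(t-C_1)\psi$, where $\cP^-(J\psi)=-1$ and $\psi|_{\p\Omega}=0$. By Lemma \ref{lem:Hopf}, $\mu(\psi)>0$. So $t$ is bounded above independently of $M$, and by symmetry it is bounded below. Since $F_1-F_2$ is unchanged when a multiple of $I$ is added to $M$, it is bounded at $\bar x$. By \eqref{H2} it is bounded everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By \eqref{eq:range}, $\delta=\max|\mu(w^\pm)|<\infty$. Let $w$ solve \eqref{eq:w}. By Schauder theory $\|w\|_{C^{2,\alpha}(\ol\Omega)}\le C$, and by \eqref{eq:w-between}, $|\mu(w)|\le\delta$. The functions
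\[
a^+(x)=G^+(x,Jw(x)),\qquad a^-(x)=-G^-(x,Jw(x))
\]
are nonnegative by Lemma \ref{lem:average}, and they are bounded in $C^\alpha(\ol\Omega)$. By \eqref{H1},
\[
\cP^-(J(w^+-w))\le-a^+,\qquad\cP^-(J(w-w^-))\le-a^-.
\]
The functions $w^+-w$ and $w-w^-$ are nonnegative. They are bounded in a H\"older space by \eqref{eq:Krylov}, and their $\mu$-values are at most $2\delta$. Lemma \ref{lem:Hopf} gives
\[
\|w^\pm-w\|_{L^\infty}+\|a^\pm\|_{L^\infty}\le C\delta^\theta.
\]
The bound for the solutions follows from \eqref{eq:between}. By \eqref{eq:Gpm}, $|F_1(x,X+Jw(x))-F_2(x,X)|\le C\delta^\theta$ for all $x$ and $X$. Since the operators are normalized, each point of $\Sigma_1(x)$ or of $\Sigma_2(x)+Jw(x)$ reaches the other set by a translation $t\bI$ with $|t|\le C\delta^\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isotropic}]
Regard $\Sigma_j(x)$ as a subset of $\Sym(n)$. Let $w$ be given by Theorem \ref{thm:main}. Fix a point $x$ at which \eqref{eq:gauge} holds and $\Sigma=\Sigma_2(x)$ is not a hyperplane, and put $N=D^2w(x)$. Both $\Sigma$ and $\Sigma+N$ are invariant under conjugation by $O(n)$. So the closed group $\Gamma=\{Z:\Sigma+Z=\Sigma\}$ contains $RNR^T-N$ for all $R\in O(n)$. A closed additive subgroup contains the tangent line at $0$ of any smooth curve in it through $0$. Hence $\Gamma$ contains the line spanned by $SN-NS$ for every skew-symmetric $S$.

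If $N$ is not scalar, one of these trace-free matrices is nonzero. The largest linear subspace of $\Gamma$ is $O(n)$-invariant, and $O(n)$ acts irreducibly on trace-free symmetric matrices. So $\Gamma$ contains all of them. Since $\Sigma$ meets each line parallel to $I$ exactly once, it is then a hyperplane, contrary to assumption.

Therefore $D^2w=\lambda(x)I$ a.e. For $j\ne i$ we have $\p_i\lambda=\p_j(\p_{ij}w)=0$ in distributions, so $\lambda$ is constant. If $\lambda\ne0$, the maximum principle and the Hopf lemma give $\mu(w)\ne0$. Hence $w=0$. By \eqref{eq:identity} and continuity in $x$, the normalized operators coincide.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bellman}]
The operators $F_j$ are normalized and satisfy \eqref{H1}--\eqref{H3}. Identity \eqref{eq:identity} says that the convex functions $\ell\mapsto f_1(x,\ell)-\ell(Jw(x))$ and $\ell\mapsto f_2(x,\ell)$ on $\mathscr A$ have the same Legendre transform. This holds if and only if they are equal. Now apply Theorem \ref{thm:main}.
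\end{proof}

\section{The \texorpdfstring{$k$}{k}-Hessian equation}\label{sec:hessian}

Let $\Omega$ be uniformly convex, $2\le k\le n-1$ and $x_0=0\in\p\Omega$. For a smooth positive source and smooth boundary values, the Dirichlet problem has a unique admissible solution in $C^\infty(\ol\Omega)$, and admissible functions satisfy the comparison principle \cite{CNS85}.

Fix a subspace $V$ of dimension $n-k+1\ge2$ which meets $\Omega$. Put $E=V^\perp$ and $\Delta_V=\tr(P_VD^2)$, where $P_V,P_E$ are the orthogonal projections. We take the following facts from \cite[Lemmas 3.2 and 4.1, Proposition 3.9]{Lin26}.
\begin{enumerate}[\rm(a)]
\item The section $\Omega_V=\Omega\cap V$ is a smooth domain in $V$, and $V$ is transversal to $\p\Omega$ at $x_0$.
\item $\sigma_k(P_E+\eps H)=\eps\tr(P_VH)+O(\eps^2)$ for $H\in\Sym(n)$.
\item For $\psi\in C^\infty(\ol\Omega)$, the solutions of $\Delta_Vv=\psi$ with zero boundary values on the sections parallel to $V$ form a function $v=\cG\psi\in C^\infty(\ol\Omega)$, which vanishes on $\p\Omega$.
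\end{enumerate}
The operator $\cG$ commutes with multiplication by smooth functions of $P_Ex$. On $\Omega_V$ it acts as the inverse $G$ of the Dirichlet Laplacian of $\Omega_V$. Let $P>0$ be the Poisson kernel of $\Omega_V$ with pole $x_0$, so that the outward normal derivative of $G\psi$ at $x_0$ within $V$ is $\int_{\Omega_V}P\psi$.

\begin{proposition}\label{prop:hessian}
Let $f\in C^\infty(\ol\Omega)$ be positive, let $a,c$ be real harmonic polynomials on $V$, and put $\rho=f+\frac12|D^2a|^2$. The values $\p_\nu u_g(x_0)$ for polynomial $g$ determine
\[
\int_{\Omega_V}P\rho\,G(\rho c).
\]
\end{proposition}

\begin{proof}
Regard $a$ and $c$ as functions of $P_Vx$. Fix a unit vector $e\in E$ and put $y=x\cdot e$. For small $\eps>0$, let $U^\eps$ be the admissible solution of
\[
\sigma_k(D^2U^\eps)=\eps^2f\quad\text{in }\Omega,\qquad U^\eps=\tfrac12|P_Ex|^2+\eps a+\eps^5y^4c\quad\text{on }\p\Omega.
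\]
Then $\eps^{-2/k}U^\eps$ solves the equation with source $f$ and polynomial boundary values. So $\p_\nu U^\eps(x_0)$ is known.

\emph{Step 1: the expansion.}
Substitute the formal series $\frac12|P_Ex|^2+\sum_{m\ge1}\eps^mU_m$ into the problem. By (b), the coefficient of $\eps^m$ on the left of the equation is $\Delta_VU_m$ plus a polynomial in $D^2U_1,\dots,D^2U_{m-1}$. By (c), the equation and the boundary values determine all $U_m\in C^\infty(\ol\Omega)$ recursively, and $U_1=a$. Let $W$ be the sum up to order $\eps^9$, and put $W^\pm=W\pm C\eps^{10}\cG1$. Then
\[
\sigma_k(D^2W^\pm)=\eps^2f+\eps^{10}(R\pm C)+O(\eps^{11}),
\]
where $R$ is a bounded function independent of $C$ and $\eps$. Fix $C>\sup|R|$. For small $\eps$ both barriers are admissible, since $f>0$ and $\sigma_j(P_E)>0$ for $j<k$. Comparison gives $W^+\le U^\eps\le W^-$, with equality on $\p\Omega$. Hence $\p_\nu U^\eps=\p_\nu W+O(\eps^{10})$ on $\p\Omega$, and the data determine $\p_\nu U_m(x_0)$ for $m\le9$.

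\emph{Step 2: the terms linear in $c$.}
Let $U^0$ be the formal series for $c=0$, with coefficients $U^0_m$, and put $\Phi_m=U_{m+5}-U^0_{m+5}$ for $0\le m\le4$. Expand the Newton tensor as $D\sigma_k(D^2U^0)=\sum_l\eps^lT_l$, so that $T_0=P_V$. The two series agree below order $\eps^5$, so terms quadratic in their difference start at order $\eps^{10}$. Therefore
\begin{equation}\label{eq:recursion}
\Phi_0=y^4c,\qquad\Phi_m=-\cG\sum_{l=1}^m\tr(T_lD^2\Phi_{m-l})\quad(1\le m\le4).
\end{equation}

We need two properties of the tensors $T_l$. For a symmetric matrix $N$ on $V$,
\begin{equation}\label{eq:block}
\sigma_j(I_{j-1}\oplus\eps N)=\eps\tr N+(j-1)\eps^2\sigma_2(N)+O(\eps^3).
\end{equation}
Also, for a unit vector $e'$, the entry $D\sigma_k(M)(e',e')$ is $\sigma_{k-1}$ of the compression of $M$ to $(e')^\perp$. The matrix $P_E+\eps D^2a$ is block diagonal with respect to $E\oplus V$, and so is its Newton tensor. By \eqref{eq:block} with $j=k-1$ and $\Delta_Va=0$, the $E$ block of this tensor is $O(\eps^2)$. Thus
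\[
T_1=P_VT_1P_V.
\]
Next, (b) and \eqref{eq:block} with $j=k$ give $\Delta_VU_2^0=f-(k-1)\sigma_2(D^2a)$. The same computation for $\sigma_{k-1}$ on $e^\perp$ gives
\[
T_2(e,e)=\Delta_VU_2^0+(k-2)\sigma_2(D^2a)=f-\sigma_2(D^2a)=\rho.
\]

We now count powers of $y$ in \eqref{eq:recursion}. The operators $\cG$ and $\tr(T_1D^2)$ commute with multiplication by $y$. For $l\ge2$, the operator $\tr(T_lD^2)$ lowers the order of vanishing in $y$ by at most two. Writing $C^\infty$ for $C^\infty(\ol\Omega)$, we obtain successively
\begin{align*}
\Phi_1&\in y^4C^\infty,&\Phi_2&\in-12y^2\cG(\rho c)+y^3C^\infty,\\
\Phi_3&\in y^2C^\infty,&\Phi_4&\in24\,\cG(\rho\,\cG(\rho c))+yC^\infty.
\end{align*}
Hence $\Phi_4=24\,G(\rho\,G(\rho c))$ on $\Omega_V$. Since $\Phi_4$ vanishes on $\p\Omega$ and $\p_\nu\Phi_4(x_0)$ is known by Step 1, its whole gradient at $x_0$ is known. Its normal derivative within $V$ is $24\int_{\Omega_V}P\rho\,G(\rho c)$.
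\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hessian}]
Put $\phi=f_1-f_2$ and $\chi=\frac12|D^2a|^2$. Apply Proposition \ref{prop:hessian} to both sources, with $sa$ in place of $a$, and compare the coefficients of $s^2$. Since $G$ is symmetric and $P\in L^1(\Omega_V)$, we get
\begin{equation}\label{eq:orthogonal}
0=\int_{\Omega_V}P\big[\phi\,G(\chi c)+\chi\,G(\phi c)\big]=\int_{\Omega_V}\chi\big[c\,G(P\phi)+P\,G(\phi c)\big].
\end{equation}
By polarization, \eqref{eq:orthogonal} holds for $\chi=\tr(D^2a_+D^2a_-)$ with complex harmonic polynomials $a_\pm$. By Taylor approximation it holds for Calder\'on's exponentials \cite{Cal80}
\[
a_\pm=\exp\big((\pm\eta+\mathsf i\xi)\cdot x/2\big),\qquad\xi,\eta\in V,\quad\eta\perp\xi,\quad|\eta|=|\xi|.
\]
A suitable $\eta$ exists for every $\xi$, because $\dim V\ge2$. For these functions $\chi=\frac14|\xi|^4\exp(\mathsf i\xi\cdot x)$. So the last bracket in \eqref{eq:orthogonal}, which is integrable, has zero Fourier transform. Therefore
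\[
c\,G(P\phi)+P\,G(\phi c)=0\quad\text{in }\Omega_V.
\]
Put $v=G\phi$. Taking $c=1$ gives $G(P\phi)=-Pv$. Since $P>0$, it follows that $G(\phi c)=cv$ for every $c$. Applying $\Delta_V$ gives $\nabla c\cdot\nabla v=0$ in $\Omega_V$. Taking $c$ linear shows that $v$ is constant, so $\phi=\Delta_Vv=0$ in $\Omega_V$. Every point of $\Omega$ lies in a subspace $V$ of dimension $n-k+1$. Hence $f_1=f_2$.
\end{proof}

\end{document}
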